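\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CMP}{$\mathsf{CMP}$}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbf H}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}_{\mathrm R}}

\begin{document}

\begin{center}
{\LARGE\bf Exact criteria for central mixing in direct products\\[3pt] of finitely generated groups}
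\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $\Gamma$ be a direct product of finitely many non-abelian, directly indecomposable, finitely generated groups. We determine when the automorphisms of $\Gamma$ are exactly the factor-permuting automorphisms multiplied by off-diagonal central homomorphisms: this happens if and only if at most one factor has a central element of infinite order in its abelianization. For linear factors in characteristic $0$ we also give a necessary and sufficient condition for the same description of all finite-index monomorphisms. This covers all monomorphisms when the factors are residually finite virtually solvable minimax groups. Der\'e and Vandermeersch had obtained a sufficient condition for such groups in terms of $\Q$-algebraic hulls.

We also answer their question on nilpotent groups in the negative. As applications, we prove that a direct product of arbitrary finitely generated virtually solvable minimax groups is co-Hopfian if and only if its factors are, and we extend the known formulas for Reidemeister spectra.
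\end{abstract}

\section{Introduction}

Let $\Gamma=\Gamma_1\times\cdots\times\Gamma_r$ be a direct product of non-abelian, directly indecomposable groups, with projections $\pi_i$. There are two evident ways for an endomorphism of $\Gamma$ to move one factor towards another: it can permute the factors, and it can multiply by a homomorphism into the center. We study the following problem.

\medskip
\noindent\textbf{Question.} \textit{For which factors do these two constructions account for all automorphisms, or for all monomorphisms, of $\Gamma$?}
\medskip

We use the terminology of Der\'e and Vandermeersch \cite{DV26}. A \emph{finite-index monomorphism} is an injective homomorphism whose image has finite index.

\begin{definition}[Central Mixing Property]
A \emph{mixing pair} $(\theta,\zeta)$ consists of homomorphisms $\theta\colon\Gamma\to\Gamma$ and $\zeta\colon\Gamma\to Z(\Gamma)$ such that, for some permutation $\sigma\in\mathcal S_r$,
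\[
\theta(\Gamma_i)\le\Gamma_{\sigma(i)}\quad\text{and}\quad \pi_{\sigma(i)}\big(\zeta(\Gamma_i)\big)=1\qquad\text{for all } i.
\]
Its product is the endomorphism $\theta\cdot\zeta\colon x\mapsto\theta(x)\zeta(x)$.
\begin{itemize}[leftmargin=1.8em]
\item $\Gamma$ satisfies \CMP{} \emph{on automorphisms} if its automorphisms are exactly the products of the mixing pairs in which $\theta$ is an automorphism.
\item $\Gamma$ satisfies \CMP{} \emph{on finite-index monomorphisms} if its finite-index monomorphisms are exactly the products of the mixing pairs in which $\theta$ is a finite-index monomorphism, and such a product is surjective precisely when $\theta$ is.
\end{itemize}
\end{definition}

The second property implies the first. In both cases the pair is determined by its product $\varphi$, since $\sigma(i)$ is the only index $j$ for which $\pi_j\varphi(\Gamma_i)$ is non-abelian.

\CMP{} on automorphisms has been established for finite groups \cite{BCM06,Bid08}, for centerless groups \cite{Joh83,Sen21}, and for finitely generated torsion-free nilpotent groups with indecomposable rational Mal'cev completions \cite{Sen24}. The main theorem of \cite{DV26}, Theorem~C there, proves \CMP{} on monomorphisms when each $\Gamma_i$ is a finitely generated virtually solvable minimax group with a $\Q$-algebraic hull whose identity component is $\Q$-indecomposable. Examples in \cite{DV26} show that direct indecomposability alone is not enough. The hull condition is far from necessary, however. It excludes, for instance, the Baumslag--Solitar groups $\operatorname{BS}(1,n)$ with $n\ge2$ and all crystallographic groups of dimension at least $2$.

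\subsection*{Main results}

We replace these sufficient conditions by conditions that are also necessary. The central results are Theorems~\ref{thm:aut} and~\ref{thm:mono}.

\paragraph{Automorphisms.} Call a group $G$ \emph{exceptional} if some element of $Z(G)$ has infinite order in the abelianization $G^{\ab}$.

\begin{letterthm}\label{thm:aut}
Let $\Gamma=\Gamma_1\times\cdots\times\Gamma_r$ be a direct product of non-abelian, directly indecomposable groups with finitely generated abelianizations. Then $\Gamma$ satisfies \CMP{} on automorphisms if and only if at most one factor is exceptional.
\end{letterthm}

No solvability, linearity or chain condition is assumed. In particular, for finitely generated groups this settles the problem, raised in \cite{DV26}, of treating solvable groups outside the minimax class.

\paragraph{Monomorphisms.} In this paper, \emph{linear} means isomorphic to a subgroup of some $\operatorname{GL}_d(\mathbb C)$. We write $G\approx K$ if each of the two groups is isomorphic to a finite-index subgroup of the other.

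\begin{letterthm}\label{thm:mono}
Let $\Gamma=\Gamma_1\times\cdots\times\Gamma_r$ be a direct product of non-abelian, directly indecomposable, finitely generated linear groups. Then $\Gamma$ satisfies \CMP{} on finite-index monomorphisms if and only if both of the following hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item At most one factor is exceptional.
\item Whenever $\Gamma_i\approx A\times B$ and $\Gamma_j\approx A\times C$ with $i\ne j$ and $A$ non-abelian, both $B$ and $C$ are trivial.
\end{enumerate}
In that case, every factorization $\varphi=\theta\cdot\zeta$ satisfies $[\Gamma:\varphi(\Gamma)]=[\Gamma:\theta(\Gamma)]$ and $\Gamma_i\approx\Gamma_{\sigma(i)}$ for all $i$.
\end{letterthm}

Residually finite, finitely generated virtually solvable minimax groups are linear, and all their monomorphisms into themselves have finite index. For these groups, which include every group considered in \cite[Theorem~C]{DV26} and every virtually polycyclic group, Theorem~\ref{thm:mono} thus characterizes \CMP{} on \emph{all} monomorphisms. We recover \cite[Theorem~C]{DV26} in Subsection~\ref{subsec:hull}.

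The proof uses the following statement, which puts no indecomposability condition on the factors.

\begin{letterthm}\label{thm:power}
Let $\Gamma=\Gamma_1\times\cdots\times\Gamma_r$ be a direct product of finitely generated linear groups. There is an $n\ge1$ such that $\varphi^n(\Gamma_i)\le\Gamma_iZ(\Gamma)$ for all $i$ and all finite-index monomorphisms $\varphi\colon\Gamma\to\Gamma$.
\end{letterthm}

Example~\ref{ex:nonRF} shows that this fails for minimax groups that are not residually finite. For monomorphisms of such groups we do not give a criterion for \CMP{}.

\paragraph{Nilpotent groups.} Open question~1.2 of \cite{DV26} asks whether every automorphism of a direct product of directly indecomposable, finitely generated torsion-free nilpotent groups has the form $\theta\cdot\zeta$, where $\theta$ permutes isomorphic factors and $\zeta$ is central but not necessarily off-diagonal. The answer is no, and class $3$ is where the failure starts.

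\begin{letterthm}\label{thm:nilpotent}
\begin{enumerate}[label=\emph{(\arabic*)}]
\item Every direct product of finitely many directly indecomposable, finitely generated torsion-free nilpotent groups of class exactly $2$ satisfies \CMP{} on automorphisms.
\item There are a directly indecomposable, finitely generated torsion-free nilpotent group $G$ of class $3$ and an automorphism $\varphi$ of $G\times G$ such that both projections of $\varphi(G\times1)$ are non-abelian.
\end{enumerate}
\end{letterthm}

A negative answer with four factors can also be extracted from Baumslag's examples \cite{Bau75} of isomorphisms $A\times B\cong C\times D$ without common factors, by exchanging the two halves of $A\times B\times C\times D$. Our group $G$ is built by a gluing in the spirit of his.

\paragraph{Applications.} A group is \emph{co-Hopfian} if it has no proper subgroup isomorphic to itself, and \emph{finitely co-Hopfian} if it has no such subgroup of finite index. Part (1) below removes from \cite[Theorem~D]{DV26} both the indecomposability assumption and the existence of a hull.

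\begin{letterthm}\label{thm:cohopf}
Let $\Gamma=\Gamma_1\times\cdots\times\Gamma_r$ with all $\Gamma_i$ finitely generated.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item If the $\Gamma_i$ are virtually solvable minimax groups, then $\Gamma$ is co-Hopfian if and only if all $\Gamma_i$ are.
\item If the $\Gamma_i$ are linear, then $\Gamma$ is finitely co-Hopfian if and only if all $\Gamma_i$ are.
\end{enumerate}
\end{letterthm}

The \emph{Reidemeister number} $R(\varphi)$ of an endomorphism of $G$ is the number of orbits of the action $(h,g)\mapsto hg\varphi(h)^{-1}$. The set of its values on $\operatorname{Aut}(G)$ is denoted by $\Spec(G)$. Products of subsets of $\mathbb N_{>0}\cup\{\infty\}$ are taken elementwise, and $S^{(j)}$ is the product of $j$ copies of $S$. The next result extends \cite[Theorem~E and Corollary~F]{DV26}.

\begin{letterthm}\label{thm:reid}
Let $\Gamma$ have torsion-free center and satisfy the criterion of Theorem~\ref{thm:aut}, respectively Theorem~\ref{thm:mono}. Then $R(\varphi)=R(\theta)$ for every automorphism, respectively finite-index monomorphism, with factorization $\varphi=\theta\cdot\zeta$. If we collect isomorphic factors and write $\Gamma=G_1^{r_1}\times\cdots\times G_k^{r_k}$ with pairwise non-isomorphic $G_i$, then
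\[
\Spec(\Gamma)=\prod_{i=1}^k\ \bigcup_{j=1}^{r_i}\Spec(G_i)^{(j)}.
\]
\end{letterthm}

\paragraph{Methods and related work.} Applying Fitting's lemma to products of components of $\varphi$ and $\varphi^{-1}$ is the classical route to the Krull--Remak--Schmidt theorem, and it underlies \cite{Bid08,Sen24,DV26}. That uniqueness of direct decompositions is governed by the center goes back to work of Ko\v r\'inek \cite{Kor37} and Kurosh \cite{Kur43}. Oger \cite{Oge95} proved a weak form of uniqueness for groups with finitely generated abelianization and the maximal condition on direct factors. The nilpotence of central endomorphisms when the center lies in the derived subgroup is used in \cite{DV26}. Brescia \cite{Bre25} describes $\operatorname{Aut}(H\times K)$ when $H$ or $K$ has its center inside its derived subgroup and they have no common direct factor; this is the closest precursor of the sufficiency in Theorem~\ref{thm:aut}.

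Our proofs do not use hulls. Theorem~\ref{thm:power} provides a substitute for the inverse of a monomorphism, and Proposition~\ref{prop:fitting} is a Fitting lemma that produces direct decompositions up to $\approx$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $G'$ for the derived subgroup and $\sqrt{G'}$ for the preimage in $G$ of the torsion subgroup of $G^{\ab}$. So $G$ is exceptional if and only if $Z(G)\not\le\sqrt{G'}$. When $G^{\ab}$ is finitely generated, this means that $\lambda(z)>0$ for some $z\in Z(G)$ and some epimorphism $\lambda\colon G\to\Z$. In that case, finite-index subgroups of $G$ are exceptional too.

Composition of maps is written $fg$, and $f^m$ is an iterate. The pointwise product of homomorphisms with commuting images is written $f\cdot g$; composition distributes over it on both sides. A homomorphism $G\to K$ is \emph{central} if its image lies in $Z(K)$, and \emph{center-preserving} if it maps $Z(G)$ into $Z(K)$.

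\paragraph{Component maps.} An endomorphism $\varphi$ of $\Gamma_1\times\cdots\times\Gamma_r$ has components $\varphi_{ji}=\pi_j\varphi|_{\Gamma_i}\colon\Gamma_i\to\Gamma_j$. For fixed $j$, the images of $\varphi_{j1},\dots,\varphi_{jr}$ commute pairwise, and $(\varphi\psi)_{jk}=\prod_l\varphi_{jl}\psi_{lk}$.

\paragraph{Linear groups.} A finitely generated linear group is virtually torsion-free by Selberg's lemma, so its torsion subgroups are finite. Its quotient by a finite normal subgroup is again linear. We also use Dietzmann's lemma in the following form: in any group, a finite subgroup normalized by a finite-index subgroup lies in a finite normal subgroup.

For $S\le\operatorname{GL}_d(\mathbb C)$, let $L(S)$ be the Lie algebra of the Zariski closure of $S$. The following facts are standard \cite{Bor91}.
\begin{itemize}[leftmargin=1.8em]
\item $L(S)$ does not change when $S$ is replaced by a finite-index subgroup.
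\item If $S$ and $T$ commute, then $L(ST)=L(S)+L(T)$.
\item $[L(S),L(T)]=0$ if and only if $S$ and $T$ have commuting finite-index subgroups.
\end{itemize}

\paragraph{Minimax groups.} Let $G$ be a finitely generated virtually solvable minimax group, and let $\tau(G)$ be its largest normal torsion subgroup. Then $\tau(G)$ is a Chernikov group, that is, a finite extension of a direct product of finitely many Pr\"ufer groups \cite[5.2.1]{LR04}. The quotient $G/\tau(G)$ has a $\Q$-algebraic hull and so is linear; see \cite[\S5.1]{DV26}. If $G$ is residually finite, then $\tau(G)$ is finite, so $G$ embeds in the product of $G/\tau(G)$ and a finite group. Hence $G$ is linear.

Every monomorphism $G\to G$ has finite index. Indeed, $G$ has a finite subnormal series whose factors are finite, infinite cyclic or Pr\"ufer groups, and the number of infinite factors is an invariant of $G$. A subgroup isomorphic to $G$ therefore induces an infinite subgroup, hence one of finite index, in each infinite factor.

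\section{Finite-index monomorphisms of linear groups}

Let $\Delta(G)$ be the FC-center of $G$, which consists of the elements whose centralizer has finite index. Put $G^\ast=C_G(\Delta(G))$.

\begin{lemma}\label{lem:dense}
Let $\varphi$ be a finite-index monomorphism of a linear group $G$ into itself. Then $G/G^\ast$ is finite, $\varphi$ induces an automorphism of $G/G^\ast$, and $C_G(\varphi(G))=Z(G)$.
\end{lemma}
\begin{proof}
The linear span of $\Delta(G)$ has a finite basis inside $\Delta(G)$, and $G^\ast$ is the centralizer of this basis. So $G^\ast$ has finite index.

Since $\varphi(G)$ has finite index, $\varphi(\Delta(G))\le\Delta(G)$. If $\varphi(x)\in G^\ast$, then $\varphi(x)$ commutes with $\varphi(\Delta(G))$, and injectivity gives $x\in G^\ast$. Thus $\varphi^{-1}(G^\ast)\le G^\ast$. As $[G:\varphi^{-1}(G^\ast)]\le[G:G^\ast]$, the two subgroups are equal, and $\varphi$ induces an automorphism of $G/G^\ast$.

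In particular $G=\varphi(G)G^\ast$. An element centralizing $\varphi(G)$ lies in $\Delta(G)$, so it also centralizes $G^\ast$ and is central.
\end{proof}

Now fix $G\le\operatorname{GL}_d(\mathbb C)$, put $\mathfrak g=L(G)$, and let $\mathfrak z$ be the center of $\mathfrak g$. A \emph{virtual splitting} of $G$ is a pair $(A,B)$ of commuting subgroups with $A\cap B=1$ and $[G:AB]<\infty$. For such a pair, $\mathfrak a=L(A)$ and $\mathfrak b=L(B)$ commute and span $\mathfrak g$. Hence the centralizer of $\mathfrak b$ in $\mathfrak g$ is $\mathfrak a+\mathfrak z$, and
\[
\mathfrak g/\mathfrak z=(\mathfrak a+\mathfrak z)/\mathfrak z\ \oplus\ (\mathfrak b+\mathfrak z)/\mathfrak z .
\]
Let $e_{A,B}$ be the projection of $\mathfrak g/\mathfrak z$ onto the first summand along the second.

\begin{lemma}\label{lem:finite}
The projections $e_{A,B}$ commute with each other. Consequently there are at most $2^{\dim\mathfrak g}$ of them.
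\end{lemma}
\begin{proof}
Let $(A,B)$ and $(A_1,B_1)$ be virtual splittings, and let $p,q$ be the projections of $A_1B_1=A_1\times B_1$ onto its two factors. The subgroups $A_0=A\cap A_1B_1$ and $B_0=B\cap A_1B_1$ have finite index in $A$ and $B$. They commute inside a direct product, so $p(A_0)$ and $q(A_0)$ also commute with $B_0$. Therefore
\[
L(p(A_0))\subset(\mathfrak a+\mathfrak z)\cap L(A_1),\qquad L(q(A_0))\subset(\mathfrak a+\mathfrak z)\cap L(B_1).
\]
Since $A_0\le p(A_0)q(A_0)$, the sum of these two Lie algebras contains $\mathfrak a$. So the image of $e_{A,B}$ is invariant under $e_{A_1,B_1}$. By symmetry, so is its kernel, and the two projections commute. The bound follows because commuting projections are simultaneously diagonalizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Put $s=|\operatorname{Aut}(\Gamma/\Gamma^\ast)|$ and $N=2^{r\dim L(\Gamma)}$. We show that $n=s\cdot N!$ works.

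Let $\psi=\varphi^s$, which induces the identity on $\Gamma/\Gamma^\ast$ by Lemma~\ref{lem:dense}. Write $\widehat\Gamma_i=\prod_{j\ne i}\Gamma_j$. For every $i$ and every $k\ge0$, the pair $(\psi^k(\Gamma_i),\psi^k(\widehat\Gamma_i))$ is a virtual splitting of $\Gamma$. By Lemma~\ref{lem:finite}, there are $0\le k<l\le N$ that give the same projection for every $i$. Then $\psi^l(\Gamma_i)$ and $\psi^k(\widehat\Gamma_i)$ have commuting finite-index subgroups. Put $\chi=\psi^{l-k}$. Since $\psi^k$ is injective, $\chi(\Gamma_i)$ and $\widehat\Gamma_i$ have commuting finite-index subgroups as well.

Fix $j$. By the above, $\chi_{ji}(\Gamma_i)$ has finite image in $\Gamma_j/\Delta(\Gamma_j)$ for each $i\neq j$. The commuting subgroups $\chi_{j1}(\Gamma_1),\dots,\chi_{jr}(\Gamma_r)$ generate a finite-index subgroup of $\Gamma_j$. Hence $\chi_{jj}(\Gamma_j)\Delta(\Gamma_j)$ has finite index in $\Gamma_j$. Moreover, $\chi$ is the identity on $\Gamma/\Gamma^\ast=\prod_i\Gamma_i/\Gamma_i^\ast$, so
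\[
\chi_{ji}(\Gamma_i)\le\Gamma_j^\ast\quad(i\ne j),\qquad \chi_{jj}(\Gamma_j)\Gamma_j^\ast=\Gamma_j .
\]
For $i\neq j$, the group $\chi_{ji}(\Gamma_i)$ thus centralizes $\chi_{jj}(\Gamma_j)\Delta(\Gamma_j)$, and therefore lies in $\Delta(\Gamma_j)$. It then centralizes $\chi_{jj}(\Gamma_j)\Gamma_j^\ast=\Gamma_j$.

This proves $\chi(\Gamma_i)\le\Gamma_iZ(\Gamma)$ for all $i$. By Lemma~\ref{lem:dense}, $\chi$ is center-preserving, so the same inclusions hold for every power of $\chi$, and in particular for $\varphi^n$.
\end{proof}

\begin{example}\label{ex:nonRF}
Let $\widetilde G$ be the group of upper triangular $4\times4$ matrices with diagonal $(1,2^k,1,1)$, $k\in\Z$, with $(3,4)$-entry in $\Z$, and with the remaining entries in $\Z[1/2]$. Write $E_{ij}(s)$ for the elementary matrices. The group $\widetilde G$ is solvable and minimax, and it is generated by $\operatorname{Diag}(1,2,1,1)$, $E_{12}(1)$, $E_{23}(1)$ and $E_{34}(1)$. Let $G=\widetilde G/E_{14}(\Z)$, and let $\lambda\colon G\to\Z$ be given by the exponent $k$.

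Conjugation by $\operatorname{Diag}(1,1,2,1)$ induces a monomorphism $\theta$ of $G$, which doubles the $(3,4)$-entry and halves the $(1,3)$-entry. In $G$, the element $E_{13}(s)$ commutes with $g$ exactly when $sg_{34}\in\Z$. So $x=E_{13}(1/2)$ centralizes $\theta(G)$, and
\[
\varphi(u,v)=\big(\theta(u)x^{\lambda(v)},v\big)
\]
is a monomorphism of $G\times G$. We have $\varphi^n(1,v)=\big(E_{13}(1-2^{-n})^{\lambda(v)},v\big)$, and $E_{13}(1-2^{-n})$ is not central for any $n\ge1$. Hence the conclusion of Theorem~\ref{thm:power} fails for $G\times G$.
\end{example}

\section{A Fitting lemma}

To prove Theorems~\ref{thm:aut} and~\ref{thm:mono} together, we work in either of two settings.
\begin{enumerate}[label=(\Roman*)]
\item Groups have finitely generated abelianization, \emph{admissible} means bijective, and $\sim$ means $\cong$.
\item Groups are finitely generated and linear, \emph{admissible} means injective with image of finite index, and $\sim$ means $\approx$.
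\end{enumerate}
In both settings, using Lemma~\ref{lem:dense} in the second, we have
\begin{equation}\label{eq:dense}
C_G(\varphi(G))=Z(G)\qquad\text{for every admissible endomorphism $\varphi$ of $G$.}
\end{equation}
Throughout this section, $G$ is a group in one of the two settings that has \emph{no non-trivial finite abelian direct factor}.

\subsection{Small homomorphisms}

\begin{definition}
A central homomorphism $\zeta\colon H\to K$ is \emph{small} if $\zeta(Z(H))\le\sqrt{K'}$.
\end{definition}

Pointwise products and pointwise inverses of small homomorphisms are small. So are their compositions, on either side, with center-preserving homomorphisms. Every homomorphism $H\to K$ maps $\sqrt{H'}$ into $\sqrt{K'}$, which gives:
\begin{equation}\label{eq:small}
\text{if $H$ or $K$ is not exceptional, then every central homomorphism $H\to K$ is small.}
\end{equation}
The small endomorphisms of $G$ form a ring $J$ without unit, in which the pointwise product is the addition and composition is the multiplication.

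\begin{lemma}\label{lem:nil}
The ring $J$ is nilpotent.
\end{lemma}
\begin{proof}
Elements of $J^2$ map $G$ into $\sqrt{G'}$, so $J^2$ has finite image in $\operatorname{End}(G^{\ab})$. Let $\zeta\in J^2$, and choose $k\ge 1$ such that $\zeta^k$ and $\zeta^{2k}$ agree on $G^{\ab}$. Since $\zeta^k$ kills $G'$, we get $\zeta^{3k}=\zeta^{2k}$. Thus $e=\zeta^{2k}$ is idempotent and $G=\Ker e\times e(G)$. The central factor $e(G)$ lies in $\sqrt{G'}$ and meets $G'$ trivially, so it is finite and hence trivial.

The image of $J^2$ in $\operatorname{End}(G^{\ab})$ is therefore a finite nil ring, and such a ring is nilpotent. So the elements of some $J^N$ map $G$ into $G'$, and $J^{N+1}=0$.
\end{proof}

\begin{lemma}\label{lem:perturb}
If $\theta$ is an admissible endomorphism of $G$ and $\zeta\in J$, then $\varphi=\theta\cdot\zeta$ is admissible and $[G:\varphi(G)]=[G:\theta(G)]$.
\end{lemma}
\begin{proof}
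In setting (I), we have $\varphi=\theta(\Id\cdot\eta)$ with $\eta=\theta^{-1}\zeta\in J$. As $\eta$ is nilpotent, $\Id\cdot\eta$ is invertible by the geometric series.

In setting (II), put $Z=Z(G)$. By \eqref{eq:dense} and injectivity, $\theta^{-1}(Z)=Z$. Hence $\varphi^{-1}(Z)=Z$ and $\varphi(G)Z=\theta(G)Z$. It follows that $\Ker\varphi\le Z$ and
\[
[G:\varphi(G)]=[G:\theta(G)Z]\,[Z:\varphi(Z)],
\]
and the same formula holds with $\theta$ in place of $\varphi$. So it suffices to compare the two maps on $Z$.

Let $T$ be the torsion subgroup of $Z$, which is finite, and let $Z_1=Z\cap\sqrt{G'}$. Both maps preserve the series $T\le Z_1\le Z$. Since $\zeta(Z)\le Z_1$ and $\zeta(Z_1)\le T$, they agree on $Z/Z_1$ and on $Z_1/T$. The map $\theta$ is clearly injective on $Z_1/T$. It is also injective on $Z/Z_1$, because it induces an endomorphism with finite-index image on the finitely generated free abelian group $G/\sqrt{G'}$.

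On $T$, the map $\theta$ is an automorphism of some finite order $k$, and in additive notation $\varphi=\theta(1+\theta^{k-1}\zeta)$ there. Since $\theta^{k-1}\zeta\in J$ is nilpotent, $\varphi$ is bijective on $T$. By the snake lemma, $\varphi$ is injective on $Z$ and $[Z:\varphi(Z)]=[Z:\theta(Z)]$.
\end{proof}

\subsection{Splitting an admissible endomorphism}

\begin{proposition}\label{prop:fitting}
Let $f,g$ be center-preserving endomorphisms of $G$ with commuting images. Suppose that $\theta=f\cdot g$ is admissible and that $fg$ and $gf$ are small. For all sufficiently large $m$, the subgroups $A=f^m(G)$ and $B=g^m(G)$ have the following properties.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $f^m\cdot g^m$ is admissible.
\item $A\cap B=1$ and $G\sim A\times B$.
\item $f$ restricts to an admissible endomorphism of $A$.
\item If $f(G)$ is non-abelian, then so is $A$.
\end{enumerate}
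\end{proposition}
\begin{proof}
(1) The map $\theta^m$ is the pointwise product of all $2^m$ words of length $m$ in $f$ and $g$. Apart from $f^m$ and $g^m$, each word contains $fg$ or $gf$ and is therefore small. Now apply Lemma~\ref{lem:perturb}.

(2) Consider the subring of $\operatorname{End}(G^{\ab})$ generated by $1,f,g$, and let $I$ be its ideal generated by $fg$ and $gf$. This ideal lies in the image of $J$, so $I^s=0$ for some $s$. For $0\le k\le s$, let $G_k\le G$ be the preimage of $I^kG^{\ab}$. We obtain a normal series
\[
G=G_0\ge G_1\ge\cdots\ge G_s=G'\ge G_{s+1}=1
\]
that is invariant under $f$ and $g$, such that $fg$ and $gf$ are trivial on every factor.

There is a $c\ge1$ such that, on every factor, the kernels of the powers of $f$, and those of the powers of $g$, are constant from exponent $c$ on. For the factors above $G'$ this holds because they are finitely generated abelian. On $G'$ we have $\theta f=f^2$ and $\theta g=g^2$, so injectivity of $\theta$ gives
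\begin{equation}\label{eq:kernels}
G'\cap\Ker f^2=G'\cap\Ker f,\qquad G'\cap\Ker g^2=G'\cap\Ker g .
\end{equation}

Let $m\ge(s+1)c$ and suppose that $f^m(a)=g^m(b)$. We show by induction on $k\le s+1$ that $a_k=f^{kc}(a)$ and $b_k=g^{kc}(b)$ lie in $G_k$. This is clear for $k=0$. If it holds for some $k\le s$, then
\[
f^{m+1-kc}(a_k)=fg^{m-kc}(b_k)\in G_{k+1}.
\]
The choice of $c$ gives $a_{k+1}=f^c(a_k)\in G_{k+1}$, and symmetrically $b_{k+1}\in G_{k+1}$. For $k=s+1$ we obtain $f^m(a)=1$. Thus $A\cap B=1$.

The subgroups $A$ and $B$ commute, and by (1) their product contains the image of an admissible endomorphism of $G$. Hence $G\sim A\times B$.

(3) If $f^{m+1}(a)=1$, the same induction gives $a_{s+1}=1$, so $f^m(a)=1$. Hence $f$ is injective on $A$. By (1) for $m+1$, the subgroup $f(A)\times g(B)$ of $A\times B$ equals $G$ in setting (I) and has finite index in $G$ in setting (II). So $f|_A$ is admissible.

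(4) By \eqref{eq:kernels}, $f(G')\ne1$ implies $A'=f^m(G')\ne1$.
\end{proof}

\section{The Central Mixing Property}

In Subsections~\ref{subsec:suff} and~\ref{subsec:nec}, $\Gamma=\Gamma_1\times\cdots\times\Gamma_r$ is a direct product of non-abelian, directly indecomposable groups in setting (I) or (II). We read condition (b) of Theorem~\ref{thm:mono} with $\sim$ in place of $\approx$. In setting (I) it then holds automatically.

\subsection{Sufficiency}\label{subsec:suff}

The next lemma allows us to apply the previous section to $\Gamma$ as well as to its factors.

\begin{lemma}
The group $\Gamma$ has no non-trivial finite abelian direct factor.
\end{lemma}
\begin{proof}
Otherwise $\Gamma$ has a non-trivial cyclic direct factor $P$ of prime power order, with projection $\rho\colon\Gamma\to P$. In the local ring $\operatorname{End}(P)$, the maps $\rho\pi_i|_P$ add up to the identity, so one of them is invertible. For that $i$ we have $\Gamma_i=\pi_i(P)\times\Ker(\rho|_{\Gamma_i})$. This is impossible, as $\Gamma_i$ is non-abelian and directly indecomposable.
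\end{proof}

\begin{lemma}\label{lem:components}
Let $\varphi$ be an admissible endomorphism of $\Gamma$.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item Each $\varphi_{ji}$ is center-preserving, and it is central if its image is abelian.
\item If $y_i\in\varphi_{ji}(\Gamma_i)$ for all $i$ and $y_1\cdots y_r\in Z(\Gamma_j)$, then each $y_i$ lies in $Z(\Gamma_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of the center of $\varphi_{ji}(\Gamma_i)$ commutes with $\varphi_{jl}(\Gamma_l)$ for every $l$, and hence with $\varphi(\Gamma)$. By \eqref{eq:dense} it lies in $Z(\Gamma_j)$. This gives (1). In (2), both $y_1\cdots y_r$ and the $y_l$ with $l\ne i$ centralize $\varphi_{ji}(\Gamma_i)$. So $y_i$ does too, and the same observation applies.
\end{proof}

The following proposition turns a non-central component into a common direct factor.

\begin{proposition}\label{prop:common}
Assume \emph{(a)}. Let $\varphi$ be an admissible endomorphism of $\Gamma$ and suppose that $\varphi_{ji}$ is not central. Then
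\[
\Gamma_i\sim A\times B,\qquad\Gamma_j\sim A\times C
\]
for some groups $A,B,C$ with $A$ non-abelian. These can be chosen so that, if $C=1$, then $\varphi_{jk}$ is central for all $k\ne i$.
\end{proposition}
\begin{proof}
Put $\psi=\varphi^{-1}$ in setting (I). In setting (II), put $\psi=\varphi^{n-1}$ with $n$ as in Theorem~\ref{thm:power}. Then $\psi$ is admissible, and all off-diagonal components of $\varphi\psi=\psi\varphi$ are central.

By (a) and \eqref{eq:small}, every central homomorphism between two distinct factors is small. This has two consequences. First, Lemma~\ref{lem:perturb} shows that the diagonal part of $\varphi\psi$ is admissible, so each $(\varphi\psi)_{kk}$ is admissible. Second, Lemma~\ref{lem:components}(2), applied to the off-diagonal components of $\varphi\psi$ and of $\psi\varphi$, shows that
\begin{equation}\label{eq:orth}
\varphi_{kl}\psi_{lk'}\ \text{ and }\ \psi_{kl}\varphi_{lk'}\ \text{ are small for all $l$ and all $k\ne k'$.}
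\end{equation}

Define endomorphisms $f,g$ of $\Gamma_i$ and $\tilde f,\tilde g$ of $\Gamma_j$ by
\[
f=\psi_{ij}\varphi_{ji},\quad g=\prod_{k\ne j}\psi_{ik}\varphi_{ki},\qquad
\tilde f=\varphi_{ji}\psi_{ij},\quad \tilde g=\prod_{k\ne i}\varphi_{jk}\psi_{kj}.
\]
The maps $f$ and $g$ are center-preserving, their images commute, and $f\cdot g=(\psi\varphi)_{ii}$ is admissible. By \eqref{eq:orth}, the maps
\[
fg=\prod_{k\ne j}\psi_{ij}(\varphi_{ji}\psi_{ik})\varphi_{ki},\qquad
gf=\prod_{k\ne j}\psi_{ik}(\varphi_{ki}\psi_{ij})\varphi_{ji}
\]
are small. The same holds for $\tilde f,\tilde g$. For large $m$, Proposition~\ref{prop:fitting} therefore gives $\Gamma_i\sim A\times B$ and $\Gamma_j\sim\widetilde A\times C$, where
\[
A=f^m(\Gamma_i),\quad B=g^m(\Gamma_i),\quad \widetilde A=\tilde f^m(\Gamma_j),\quad C=\tilde g^m(\Gamma_j).
\]
Since $\varphi_{ji}f=\tilde f\varphi_{ji}$ and $\psi_{ij}\tilde f=f\psi_{ij}$, we have $\varphi_{ji}(A)\le\widetilde A$ and $\psi_{ij}(\widetilde A)\le A$. The two composites are $f|_A$ and $\tilde f|_{\widetilde A}$, which are admissible. Hence $A\sim\widetilde A$.

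By Lemma~\ref{lem:components}(1), there is an $x\in\Gamma_i'$ with $y=\varphi_{ji}(x)\ne1$, and then $\psi(y)\ne1$. For $k\ne i$, the central map $\psi_{kj}\varphi_{ji}$ kills $x$, so $\psi_{kj}(y)=1$. Therefore $f(x)=\psi_{ij}(y)\ne1$, and $A$ is non-abelian by Proposition~\ref{prop:fitting}(4).

Finally, suppose that $C=1$. Then $\tilde f^m$ is admissible by Proposition~\ref{prop:fitting}(1), and its image lies in $\varphi_{ji}(\Gamma_i)$. For $k\ne i$, the image of $\varphi_{jk}$ centralizes this subgroup, so it is central by \eqref{eq:dense}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm:aut} and~\ref{thm:mono}]
Assume (a) and (b). We first note that if $(\theta,\zeta)$ is a mixing pair with $\Gamma_i\sim\Gamma_{\sigma(i)}$ for all $i$, then $\zeta$ is small. Indeed, being exceptional is invariant under $\sim$, so by (a) the permutation $\sigma$ fixes the index $i$ of the exceptional factor, if there is one. Then $\zeta_{ii}$ is trivial, and all other components are small by \eqref{eq:small}.

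Let $\varphi$ be admissible. For each $i$, some $\varphi_{ji}$ is non-central, because $\varphi(\Gamma_i)$ is non-abelian. Suppose that $\varphi_{ji}$ is non-central with $i\ne j$. Condition (b) forces $B=C=1$ in Proposition~\ref{prop:common}. So $\Gamma_i\sim\Gamma_j$, and $\varphi_{ji}$ is the only non-central entry in row $j$ of the matrix of components. A row with two non-central entries would have one off the diagonal, so every row has at most one. As every column has at least one, the non-central components are the $\varphi_{\sigma(i)i}$ for a permutation $\sigma$, and $\Gamma_i\sim\Gamma_{\sigma(i)}$ for all $i$.

Let $\theta$ consist of these components and $\zeta$ of the remaining ones. Then $(\theta,\zeta)$ is a mixing pair with product $\varphi$, and $\zeta$ is small. Applying Lemma~\ref{lem:perturb} to $\varphi$ and the pointwise inverse of $\zeta$, we see that $\theta$ is admissible and that its image has the same index as that of $\varphi$.

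Conversely, let $(\theta,\zeta)$ be a mixing pair with $\theta$ admissible. Following $\theta$ around the cycles of $\sigma$ shows that $\Gamma_i\sim\Gamma_{\sigma(i)}$. So $\zeta$ is small, and by Lemma~\ref{lem:perturb} the product $\theta\cdot\zeta$ is admissible, with image of the same index as $\theta(\Gamma)$.
\end{proof}

\subsection{Necessity}\label{subsec:nec}

\begin{proof}[Proof of necessity in Theorems~\ref{thm:aut} and~\ref{thm:mono}]
All maps below are extended by the identity on the factors that are not mentioned.

\emph{Condition} (a). We adapt the maps used in \cite[\S5.3]{DV26}. Suppose that $\Gamma_1$ and $\Gamma_2$ are exceptional. Choose epimorphisms $\lambda_i\colon\Gamma_i\to\Z$ and elements $z_i\in Z(\Gamma_i)$ with $m_i=\lambda_i(z_i)>0$. The maps
\[
\alpha(x_1,x_2)=\big(x_1z_1^{\lambda_2(x_2)},x_2\big),\qquad \beta(x_1,x_2)=\big(x_1,x_2z_2^{\lambda_1(x_1)}\big)
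\]
are automorphisms. The component $(\alpha\beta)_{11}\colon x\mapsto xz_1^{m_2\lambda_1(x)}$ has non-abelian image. It multiplies $\lambda_1$ by $1+m_1m_2$, so it is not surjective. Hence $\alpha\beta$ is not the product of a mixing pair with bijective $\theta$, and \CMP{} fails on automorphisms. It then also fails on finite-index monomorphisms.

\emph{Condition} (b). Work in setting (II) and assume \CMP{} on finite-index monomorphisms. Let $i\ne j$, let $A$ be non-abelian, and let
\[
u\colon\Gamma_i\to A\times B,\quad \tilde u\colon A\times B\to\Gamma_i,\quad v\colon\Gamma_j\to A\times C,\quad \tilde v\colon A\times C\to\Gamma_j
\]
be finite-index monomorphisms. Let $\omega$ exchange the two copies of $A$ in $(A\times B)\times(A\times C)$. Then $\varphi=(\tilde u\times\tilde v)\,\omega\,(u\times v)$ is a finite-index monomorphism of $\Gamma$. Its component $\varphi_{ji}$ equals $\tilde v\,p\,u$, where $p\colon A\times B\to A$ is the projection.

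By Lemma~\ref{lem:dense}, the centralizer of $K=u\tilde u(A\times B)$ in $A\times B$ is the center. If $p(K)$ were abelian, it would centralize $K$ and so lie in $Z(A)$. Then $A$ would centralize $K$, and so would be abelian. Thus $\varphi_{ji}$ has non-abelian image, and \CMP{} forces it to be injective.

Consequently $w=p\,u\,\tilde u$ is injective. So $K\cap B=1$, the group $B$ is finite, and $w$ is a finite-index monomorphism of $A\times B$ with image in $A$. By Lemma~\ref{lem:dense}, $B$ is central and $w$ is center-preserving. Hence $w$ maps the finite torsion subgroup $T$ of $Z(A\times B)$ onto itself, and $B\le T=w(T)\le A$. So $B=1$, and by symmetry $C=1$.
\end{proof}

\subsection{Comparison with the hull condition}\label{subsec:hull}

Suppose that no finite-index subgroup of any $\Gamma_i$ is a direct product of two non-trivial groups. Then (b) clearly holds. So does (a), because a non-abelian exceptional group contains the non-trivial product $\Ker\lambda\times\langle z\rangle$ with finite index. This applies, for example, to the groups $\operatorname{BS}(1,n)$ with $n\ge2$.

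It also applies to every factor allowed in \cite[Theorem~C]{DV26}. We use the following facts from \cite[\S5]{DV26}. A finitely generated virtually solvable minimax group has a hull exactly when it has no non-trivial finite normal subgroup. Hulls are unique and compatible with direct products, and the Zariski closure of a finite-index subgroup is the hull of that subgroup.

Let $\Gamma_i$ have hull $\HH$ with $\HH^\circ$ indecomposable over $\Q$, and let $A\times B$ have finite index in $\Gamma_i$. By Dietzmann's lemma, $A$ and $B$ have no non-trivial finite normal subgroups. So they have hulls $\HH_A$ and $\HH_B$, and $\HH^\circ\cong\HH_A^\circ\times\HH_B^\circ$. One of $A,B$ is then finite, hence trivial. Finally, if $\Gamma_i\approx\Gamma_j$, then each of the two hulls is $\Q$-isomorphic to a finite-index closed subgroup of the other, so they are $\Q$-isomorphic. Thus Theorem~\ref{thm:mono} contains \cite[Theorem~C]{DV26}.

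Condition (b) concerns pairs of factors, and it does not follow from (a).

\begin{example}
Let $D$ be the infinite dihedral group, so that $D\times D=\Z^2\rtimes\{\pm1\}^2$. Let $M=\{(a,b)\in\Z^2\mid a\equiv b\bmod2\}$ and $G=M\rtimes\{\pm1\}^2$. Since $2\Z^2\le M\le\Z^2$, we have $G\approx D\times D$.

The group $G$ is centerless and has no non-trivial finite normal subgroup. In a non-trivial direct decomposition of $G$, both factors would be infinite virtually cyclic with these same properties, and hence isomorphic to $D$. But $|G^{\ab}|=8$ and $|(D\times D)^{\ab}|=16$. So $G$ is directly indecomposable.

By Theorems~\ref{thm:aut} and~\ref{thm:mono}, $G\times D$ satisfies \CMP{} on automorphisms but not on monomorphisms. On the other hand, the product of $G$ with the integral Heisenberg group satisfies both, since no non-abelian group embeds in both factors.
\end{example}

\subsection{Nilpotent groups}

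\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
(1) Let $G$ be one of the factors. Since $G/Z(G)$ is free abelian, we have $\sqrt{G'}\le Z(G)$, and $Z(G)/\sqrt{G'}$ is a direct summand of the free abelian group $G/\sqrt{G'}$. If $G$ were exceptional, there would be $z\in Z(G)$ and $\lambda\colon G\to\Z$ with $\lambda(z)=1$. This would give the non-trivial decomposition $G=\Ker\lambda\times\langle z\rangle$. So no factor is exceptional, and Theorem~\ref{thm:aut} applies.

(2) For $p\in\{2,3\}$, let $N_p=\langle a,b,c\rangle\rtimes\langle t\rangle\cong\Z^3\rtimes\Z$, where
\[
tat^{-1}=ab^p,\qquad tbt^{-1}=bc,\qquad tct^{-1}=c.
\]
This group is torsion-free nilpotent of class $3$. Its center is $\langle c\rangle$, and its second center is $Z_2(N_p)=\sqrt{N_p'}=\langle b,c\rangle$. For $x=a^ib^jc^kt^l$, put $\beta(x)=j$ and $\ell(x)=l$. The reduction of $\beta$ modulo $p$ is a homomorphism. Hence
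\[
G=\big\{(x,y,k)\in N_2\times N_3\times\Z\ \big|\ \beta(x)\equiv k\bmod2,\ \ \beta(y)\equiv k\bmod3\big\}
\]
is a subgroup of index $6$ in $\Lambda=N_2\times N_3\times\Z$.

\emph{The automorphism.} Define
\[
\varphi\big((x_1,y_1,k_1),(x_2,y_2,k_2)\big)=\big((x_2,y_1,-2k_1+3k_2),\,(x_1,y_2,-3k_1+4k_2)\big).
\]
The matrix $\left[\begin{smallmatrix}-2&3\\-3&4\end{smallmatrix}\right]$ has determinant $1$, so $\varphi$ is an automorphism of $\Lambda\times\Lambda$. Modulo $2$ the matrix exchanges the coordinates, and modulo $3$ it is the identity. So $\varphi$ maps the finite-index subgroup $G\times G$ into itself, and hence onto itself. The two projections of $\varphi(G\times1)$ surject onto $N_3$ and $N_2$ respectively, so they are non-abelian.

\emph{$G$ is directly indecomposable.} Since $G$ and $\Lambda$ have the same Mal'cev completion, the subgroups $Z(G)$, $Z_2(G)$ and $\sqrt{G'}$ are the intersections with $G$ of the corresponding subgroups of $\Lambda$. We therefore have isomorphisms
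\[
Z_2(G)/\sqrt{G'}\to\Z\colon\ (x,y,k)\mapsto k,\qquad
Z_2(G)/Z(G)\to\Z^2\colon\ (x,y,k)\mapsto(\beta(x),\beta(y)).
\]
Let $G=P\times Q$. Both quotients decompose accordingly. As $\Z$ is indecomposable, we may assume that $Z_2(P)=\sqrt{P'}$. Then $k=0$ on $Z_2(P)$, so $W=Z_2(P)/Z(P)$ is a direct summand of $\Z^2$ contained in $2\Z\times3\Z$.

Suppose that $P\ne1$. Since $P$ is torsion-free and $Z_2(P)=\sqrt{P'}$, it is non-abelian, and so $W\ne0$. Choose $h\in Z_2(P)$ whose image in $W$ is a primitive vector of $\Z^2$. This vector lies in $2\Z\times3\Z$, so both of its coordinates are non-zero. Hence every $(x,y,k)$ that commutes with $h$ has $\ell(x)=\ell(y)=0$. Such elements form an abelian group, so $Q$ is abelian. But then $W=\Z^2$, a contradiction. Thus $P=1$.
\end{proof}

\section{Applications}

\subsection{Co-Hopfian groups}

\begin{proof}[Proof of Theorem~\ref{thm:cohopf}]
By Section~\ref{sec:prelim}, in case (1) co-Hopfian and finitely co-Hopfian are equivalent, so we treat both cases together. Each property clearly passes to direct factors. Conversely, assume that all $\Gamma_i$ are finitely co-Hopfian.

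Let $\tau_i$ be the largest normal torsion subgroup of $\Gamma_i$. It is a Chernikov group, and it is finite in case (2). The quotient $\overline\Gamma_i=\Gamma_i/\tau_i$ is linear and has no non-trivial finite normal subgroup. Put $\tau=\prod_i\tau_i$ and $\overline\Gamma=\Gamma/\tau$.

\emph{Step 1: no $\Gamma_i$ and no $\overline\Gamma_i$ is exceptional.} Otherwise there are an epimorphism $\lambda\colon\Gamma_i\to\Z$ and an element $z$, central modulo $\tau_i$, with $\lambda(z)>0$.

If an element $w$ of any group is central modulo a finite normal subgroup $F$, then a power of $w$ is central: when $w^k$ centralizes $F$, the element $w^{k|F|}$ is central. Let $D$ be the divisible abelian subgroup of finite index in $\tau_i$. Applying this remark in $\Gamma_i/D$, we find a power $w$ of $z$ that is central modulo $D$. The commutators of $w$ with finitely many generators of $\Gamma_i$ lie in a finite characteristic subgroup of $D$. By the remark again, a power of $w$ is central.

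So we may take $z$ central. Then $x\mapsto xz^{\lambda(x)}$ is a monomorphism of $\Gamma_i$ whose image has index $1+\lambda(z)$, a contradiction.

\emph{Step 2: the diagonal components.} Let $\varphi$ be a finite-index monomorphism of $\Gamma$. The image of $\varphi(\tau)$ in $\overline\Gamma$ is finite and is normalized by a finite-index subgroup, so it is trivial by Dietzmann's lemma. Thus $\varphi(\tau)\le\tau$. Since $\varphi^{-1}(\tau)$ is a normal torsion subgroup, it equals $\tau$. Hence $\varphi$ induces a finite-index monomorphism $\overline\varphi$ of $\overline\Gamma$.

By the minimal condition, $\varphi$ restricts to an automorphism of $\tau$. The subgroup $S$ generated by the minimal normal subgroups of $\tau$ is characteristic. It is finite, being a direct product of finitely many of them, each of which is finite.

It suffices to show that some power of $\varphi$ is surjective. So we may assume that $\varphi$ is the identity on $S$ and, by Theorem~\ref{thm:power}, that the off-diagonal components of $\overline\varphi$ are central. These components are small by Step 1. By Lemma~\ref{lem:perturb}, each $\overline\varphi_{ii}$ is then a finite-index monomorphism.

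In particular, $\Ker\varphi_{ii}$ is a normal subgroup of $\tau_i$. It meets $S$ trivially, so it contains no minimal normal subgroup of $\tau_i$ and is trivial. The image of $\varphi_{ii}$ has finite index: this is automatic in case (1), and it follows from the finiteness of $\tau_i$ in case (2). Therefore $\varphi_{ii}$ is an automorphism.

\emph{Step 3: surjectivity.} For $i\ne j$, the image of $\varphi_{ji}$ commutes with $\varphi_{jj}(\Gamma_j)=\Gamma_j$, so it is central. Hence $\chi=\operatorname{Diag}(\varphi_{11},\dots,\varphi_{rr})^{-1}\varphi$ is a monomorphism that is the identity on $\Gamma'$ and induces the identity on $\Gamma/Z(\Gamma)$. Being injective and the identity on $Z(\Gamma)\cap\Gamma'$, it induces an injective endomorphism of $Z(\Gamma)/(Z(\Gamma)\cap\Gamma')$. This quotient is finite by Step 1. So $\chi(Z(\Gamma))=Z(\Gamma)$, and $\chi$ and $\varphi$ are surjective.
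\end{proof}

\subsection{Reidemeister numbers}

The next lemma is a variant of \cite[Proposition~6.7]{DV26} that does not need residual finiteness.

\begin{lemma}\label{lem:reid}
Let $G^{\ab}$ be finitely generated and let $C\le Z(G)$ be torsion-free. Let $\theta$ be an endomorphism of $G$ with $\theta(C)\le C$, and let $\zeta\colon G\to C$ be a homomorphism with $\zeta(C)=1$. Then $R(\theta\cdot\zeta)=R(\theta)$.
\end{lemma}
\begin{proof}
The maps $\varphi=\theta\cdot\zeta$ and $\theta$ induce the same endomorphism $\overline\theta$ of $\overline G=G/C$. If $R(\overline\theta)=\infty$, both Reidemeister numbers are infinite. Otherwise $1-\overline\theta$ has finite cokernel on the finitely generated abelian group $\overline G^{\ab}$, and therefore finite kernel.

It suffices to show that the twisted conjugacy relations of $\varphi$ and $\theta$ agree on each coset $gC$. Suppose that $h$ carries an element of $gC$ into $gC$, for either of the two actions. Then the image of $h$ in $\overline G^{\ab}$ is fixed by $\overline\theta$, so it has finite order. Since $\zeta$ factors through $\overline G^{\ab}$ and $C$ is torsion-free, $\zeta(h)=1$. Thus $\varphi(h)=\theta(h)$, and $h$ acts in the same way for both maps.
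\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reid}]
As $Z(\Gamma)$ is torsion-free, every central endomorphism of $\Gamma$ kills the center of each non-exceptional factor. If no factor is exceptional, we apply Lemma~\ref{lem:reid} with $C=Z(\Gamma)$.

Otherwise, let $\Gamma_1$ be the exceptional factor, so that $\sigma(1)=1$, and put $C=\prod_{j\ge2}Z(\Gamma_j)$. Write $\zeta=\zeta_1\cdot\zeta_2$, where $\zeta_1$ takes values in $Z(\Gamma_1)$ and $\zeta_2$ takes values in $C$. Then $\theta(C)\le C$ and $\zeta_2(C)=1$. Also $\zeta_1(Z(\Gamma))=1$, because $\zeta_1$ is trivial on $\Gamma_1$. Applying Lemma~\ref{lem:reid} first with $C$ and then with $Z(\Gamma)$ gives
\[
R(\theta)=R(\theta\cdot\zeta_2)=R(\varphi).
\]

It follows that $\Spec(\Gamma)$ is the set of Reidemeister numbers of the elements of $\prod_i\operatorname{Aut}(G_i)\wr\mathcal S_{r_i}$. Reidemeister numbers are multiplicative over direct products of automorphisms. By \cite[Corollary~2.10]{Sen21}, their values on $\operatorname{Aut}(G_i)\wr\mathcal S_{r_i}$ form the set $\bigcup_{j=1}^{r_i}\Spec(G_i)^{(j)}$. This gives the formula.
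\end{proof}

\end{document}
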